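# A complete criterion for modified logarithmic Sobolev inequalities on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute factors, the best constant in the modified logarithmic Sobolev inequality on ℝ, for every convex cost, every probability measure and every weight. For doubling costs the criterion reduces to a single integral condition, and we show that doubling is exactly what this reduction requires among finite superquadratic costs. We prove that the sufficient condition of Barthe and Roberto is also necessary, with no regularity assumption on the measure. Finally, we show that the modified logarithmic Sobolev inequality does not imply the Latała–Oleszkiewicz inequality, which answers a question of Barthe and Strzelecki.

## 1. Introduction

### Setting

A *cost* is a convex, lower semicontinuous function $H:[0,\infty)\to[0,\infty]$ with $H(0)=0$. Put $H^*(z)=\sup_{v\ge0}(zv-H(v))$. We call $H$

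- *superquadratic* if $H(v)\ge v^2$ for all $v$, with equality on $[0,1]$;
- *$\theta$-doubling*, where $\theta\ge2$, if $H$ is finite and $H(kv)\le k^\theta H(v)$ for all $k\ge1$ and $v\ge 0$.

The basic example is $H_q(v)=\max(v^2,v^q)$, $q\ge2$.

Let $\mu$ be a Borel probability measure on ℝ with median $m$. As in [BR], let $d\nu=n(t)\,dt$, where $n:\mathbb R\to[0,\infty)$ is measurable. We write $C_H=C_H(\mu,\nu)$ for the infimum of the $C>0$ such that

$$\operatorname{Ent}_\mu(e^g)\le\int H(C|g'|)\,e^g\,d\nu \tag{1}$$

for all bounded locally Lipschitz $g$. We use the conventions $\inf\emptyset=\infty$ and $0\cdot\infty=0$. For doubling $H$, substituting $f^2=e^g$ and truncating shows that $C_H<\infty$ if and only if, for some $\kappa<\infty$, all locally Lipschitz $f\in L^2(\mu)$ satisfy

$$\operatorname{Ent}_\mu(f^2)\le\kappa\int H(|f'/f|)\,f^2\,d\nu. \tag{2}$$

Put $p(x)=\mu([x,\infty))$ for $x>m$ and $p(x)=\mu((-\infty,x])$ for $x<m$. Throughout, $x$ ranges over the points $x\neq m$ with $p(x)>0$. Let $I_x$ be the closed interval between $m$ and $x$, and set

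$$\Lambda(x)=p(x)\log\frac1{p(x)},\qquad M=\sup_x\,p(x)\int_{I_x}\frac1n .$$

Expressions of the form $nH^*(y/n)$ with $y>0$ are read as $+\infty$ where $n=0$.

### Previous results

By Muckenhoupt's theorem [Mu], the Poincaré constant of $(\mu,\nu)$ is comparable to $M$. Bobkov and Götze [BG] characterized (1) for $H(v)=v^2$, and Bobkov and Zegarliński [BZ] treated $H(v)=v^q$ with $1<q\le2$. Non-homogeneous superquadratic costs were introduced by Bobkov and Ledoux [BL] and by Gentil, Guillin and Miclo [GGM].

For such costs, the best criterion known to us is that of Barthe and Roberto [BR]. Let $\Phi$ be a strictly convex cost such that

$$\Phi(1)=1,\qquad \Phi(v)/v^2\text{ is non-decreasing},\qquad \Phi(v)/v^\theta\text{ is non-increasing}, \tag{3}$$

and let $H_\Phi(v)=\max(v^2,\Phi(v))$. They prove (2) for $H_\Phi$ under the condition

$$M<\infty\quad\text{and}\quad\sup_x\int_{I_x}2\,(\Phi_r')^{-1}\Big(\frac{\Lambda(x)}{Kn(t)}\Big)dt\le1\ \text{ for some }K<\infty. \tag{BR}$$

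Here $(\Phi_r')^{-1}$ is the generalized inverse of the right derivative. For $\Phi(v)=v^q$, the second requirement says that

$$\beta_q:=\sup_x\Lambda(x)\Big(\int_{I_x}n^{-1/(q-1)}\Big)^{q-1}<\infty .$$

They prove necessity only under extra hypotheses. For $H_q$ they assume $n(x)^{-1/(q-1)}\ge c\int_{I_x}n^{-1/(q-1)}$. For general $\Phi$ they assume, among other things, that $\Phi(u)\Phi(v)\le c\,\Phi(uv)$ and that $n=e^{-V}$, with $V$ eventually $C^2$ and bounds on $V'$ and $V''/V'^2$.

Other sufficient conditions appear in [BK]. Barthe and Strzelecki [BS] studied some irregular potentials. They also proved that the Latała–Oleszkiewicz inequality implies the modified logarithmic Sobolev inequality, and left the converse open. Complete criteria are known for two related problems: transport-entropy inequalities [Go], and (1) restricted to convex functions [SS].

### New results

Call $(x,L)$ *admissible* if $0<L\le\log(1/p(x))$. For $C>0$ consider the following condition.

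> **(R)** For every admissible $(x,L)$, the scalar equation
> $$y(t)=Lp(x)+\left|\int_t^x n(r)\,H^*\Big(\frac{y(r)}{Cn(r)}\Big)dr\right|,\qquad t\in I_x,$$
> has a solution with $y(m)\le e^Ly(x)$.

Let $R_H$ be the infimum of the $C$ for which (R) holds. The existence of such a solution is decided by a monotone iteration (Lemma 9).

**Theorem 1.** For every cost $H$ and all $\mu,\nu$,
$$\tfrac1{32}R_H\le C_H\le90\,R_H .$$

For $H(v)=v^2$ the equation is a Riccati equation. Solving it gives $4R_H^2=\sup_x\frac{\Lambda(x)}{1-p(x)}\int_{I_x}\frac1n$, which is the Bobkov–Götze criterion.

For doubling costs no equation has to be solved. Let $A_H$ and $B_H$ be the infima of the $C>0$ satisfying, respectively,

$$\int_{I_x}nH^*\Big(\frac{Lp(x)}{Cn}\Big)\le p(x)\min(L,L^2)\quad\text{for all admissible }(x,L), \tag{A}$$

$$\int_{I_x}nH^*\Big(\frac{\Lambda(x)}{Cn}\Big)\le\Lambda(x)\quad\text{for all }x. \tag{B}$$

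**Theorem 2.** Let $\mu,\nu$ be arbitrary.

(a) For every cost, $C_H\le180A_H$. If $H$ is $\theta$-doubling, then $A_H\le32(\theta-1)C_H$.

(b) If $H$ is superquadratic, then $A_H=\max(\sqrt M/2,\,B_H)$.

The next theorem applies in particular to $\nu=\mu$. It removes all the extra hypotheses from the converse statements of [BR] in that case.

**Theorem 3.** Assume $\nu\le\mu$.

(a) Let $\Phi$ be as in (3). Then (2) holds for $H_\Phi$ with some $\kappa$ **if and only if** (BR) holds. Quantitatively,
$$\frac1{320\,\theta}\max\Big(\frac{\sqrt M}2,B_\Phi\Big)\le C_{H_\Phi}\le180\max\Big(\frac{\sqrt M}2,B_\Phi\Big).$$

(b) For every $q\ge2$,
$$\frac1{1280}\max\Big(\sqrt M,\frac{\beta_q^{1/q}}q\Big)\le C_{H_q}\le1080\max\Big(\sqrt M,\frac{\beta_q^{1/q}}q\Big).$$

Some relation between $\mu$ and $\nu$ is needed here. Take $n=1$ and $p(x)=\frac12(1+|x|)^{-\alpha}$ with $1<\alpha<q-1$. Then $\beta_q=\infty$. However, $|x|\Lambda(x)$ is bounded and $H_q^*(z)\le z^2/4$, so $C_{H_q}<\infty$ by Theorem 2.

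Without doubling, condition (B) is never a necessary condition, so Theorem 2 cannot replace Theorem 1.

**Theorem 4.** Let $H$ be a finite superquadratic cost that is not $\theta$-doubling for any $\theta$. There is an even log-concave probability measure $\mu=\nu$ with $C_H\le270$ and $B_H=\infty$.

The Latała–Oleszkiewicz inequality [LO] with parameter $r\in(1,2]$ asks for a constant $K$ such that, for all smooth $f$ and all $a\in(1,2)$,

$$\int f^2d\mu-\Big(\int|f|^ad\mu\Big)^{2/a}\le K(2-a)^{2(1-1/r)}\int f'^2d\mu. \tag{LO}$$

For $r<2$ it implies (2) with $\nu=\mu$ and $H=H_{r/(r-1)}$, by [BS]. The converse fails in a strong sense.

**Theorem 5.** There is an even probability measure $\mu=\nu$ with a smooth positive density that satisfies (2) for every $H_q$ with $q>2$, and satisfies (LO) for no $r>1$.

Our proofs build on Maz'ya's truncation method, as used for entropy inequalities in [BCR] and [BR], and on the classical link between Hardy inequalities and Riccati equations [Be]. The main new device is to use long, overlapping truncations with doubled slope. Their energies are summable for every cost.

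## 2. A capacity criterion in any dimension

In this section $\mu$ is a probability measure and $\nu$ is an absolutely continuous measure on $\mathbb R^d$. We often use that $KH(v)\le H(Kv)$ for $K\ge1$. We also use the standard formula

$$\operatorname{Ent}_\mu(F)=\min_{T>0}\int\Psi_T(F)\,d\mu,\qquad\Psi_T(z)=z\log(z/T)-z+T\ge0. \tag{4}$$

**Lemma 6.** Let $u$ be bounded and $L>0$. If $\mu(u=0)\ge\frac12$ and $\mu(u=L)\ge a$, where $0<a\le e^{-L}$, then
$$\operatorname{Ent}_\mu(e^u)\ge\tfrac1{16}\,aL(e^L-1).$$

*Proof.* By (4), the entropy is at least $\min_T[\frac12\Psi_T(1)+a\Psi_T(e^L)]$. The minimum is attained at $T=(1+2ae^L)/(1+2a)$. Since $a\le\min(\frac12,e^{-L})$, we have $T\le\min(3,(1+e^L)/2)$. By concavity of the logarithm,
$$\Psi_T(e^L)=\int_T^{e^L}\log\frac zT\,dz\ge\frac12(e^L-T)\log\frac{e^L}T\ge\frac14(e^L-1)\log\frac{e^L}T.$$
It remains to check that $\log(e^L/T)\ge L/4$. For $L\ge2$, use $T\le3$. For $L\le2$, use the lower bound $\log\frac2{1+e^{-L}}$, which is concave in $L$, vanishes at $0$, and exceeds $\frac12$ at $2$. ∎

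Call an open set $\Omega$ *$C$-good* if
$$\int H(C|\nabla u|)e^u\,d\nu\ge\mu(u=L)\,L(e^L-1)$$
for every $L>0$ and every locally Lipschitz $u:\mathbb R^d\to[0,L]$ that vanishes off $\Omega$ and satisfies $\mu(u=L)\le e^{-L}$.

**Lemma 7.** Let $\Omega_1,\Omega_2$ be disjoint $C$-good open sets, each of $\mu$-measure at most $\frac12$. If $g$ is bounded, locally Lipschitz, and vanishes off $\Omega_1\cup\Omega_2$, then
$$\operatorname{Ent}_\mu(e^g)\le9\int H(2C|\nabla g|)e^g\,d\nu .$$

*Proof.* Put $d\eta=H(2C|\nabla g|)e^gd\nu$. We may assume that $\eta$ is finite. The functions $g_i=g\mathbf 1_{\Omega_i}$ are locally Lipschitz. For $s>0$ put
$$a_i(s)=\mu(g_i\ge s),\qquad a_i^-(s)=\mu(g_i\le-s),\qquad\ell_i(s)=\min\Big(s,\log\frac1{a_i(s)}\Big).$$
Both $a_i$ and $a_i^-$ are at most $\frac12$.

*Step 1: a bound by distribution functions.* We claim that
$$\operatorname{Ent}_\mu(e^g)\le\sum_{i=1}^2\Big(3\int_0^\infty\ell_i(s)e^sa_i(s)\,ds+\frac92\int_0^{\log2}s\,a_i^-(s)\,ds\Big). \tag{5}$$
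Let $b=\log\int e^gd\mu$. Markov's inequality gives $s-b\le\log(1/a_i(s))$.

Suppose $b\ge\log2$. Then
$$\operatorname{Ent}_\mu(e^g)\le\int e^g(g-b)_+d\mu=\sum_i\int_b^\infty(1+s-b)e^sa_i(s)\,ds.$$
For $s\ge b$ we have $\ell_i(s)\ge\max(\log2,s-b)$. Hence $1+s-b\le3\ell_i(s)$, and (5) follows.

Suppose $b<\log2$. Then $s\le2\ell_i(s)$ for all $s>0$. Take $T=1$ in (4). The set $\{g>0\}$ contributes $\sum_i\int_0^\infty se^sa_i(s)\,ds$. On $\{g<0\}$, with $r=-g$, we have
$$\Psi_1(e^{-r})=\int_0^rse^{-s}ds\le\min\Big(\frac{r^2}2,1\Big)\le\frac92\int_0^{\min(r,\log2)}s\,ds.$$
This proves (5) in this case too.

In the next two steps we use
$$\int_r^{2r}\frac{ds}{e^s-1}=\log(1+e^{-r})\le e^{-r}\qquad(r>0). \tag{6}$$

*Step 2: positive levels.* Fix $i$ and $s$ with $a_i(s)>0$, and write $\ell=\ell_i(s)$. The function
$$u=\min\big(\ell,\,(2(g_i-s)+\ell)_+\big)$$
vanishes off $\Omega_i$, and $\mu(u=\ell)=a_i(s)\le e^{-\ell}$. Its gradient vanishes almost everywhere outside $\{s-\ell/2<g_i<s\}$. Since $\Omega_i$ is $C$-good and $\ell\le s$,
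$$a_i(s)\,\ell\,(e^\ell-1)\le\int_{\{s/2<g_i<s\}}e^{g-2s+\ell}\,d\eta .$$
Also $1-e^{-\ell}\ge\frac12(1-e^{-s})$, because $\ell\ge\min(s,\log2)$. Therefore
$$\ell_i(s)e^sa_i(s)\le\frac2{e^s-1}\int_{\{s/2<g_i<s\}}e^g\,d\eta .$$
Fubini's theorem and (6) give $\int_0^\infty\ell_i(s)e^sa_i(s)\,ds\le2\eta(g_i>0)$.

*Step 3: negative levels.* For $0<s\le\log2$ take $u=\min(s,(-2g_i-s)_+)$. Then $\mu(u=s)=a_i^-(s)\le e^{-s}$. On $\{s/2<-g_i<s\}$ we have $u\le-g$, so
$$s\,a_i^-(s)\le\frac1{e^s-1}\int_{\{s/2<-g_i<s\}}e^{-2g}\,d\eta .$$
By (6),
$$\int_0^{\log2}s\,a_i^-(s)\,ds\le\int_{\{0<-g_i<\log2\}}e^{-g}d\eta\le2\eta(g_i<0).$$
Inserting both estimates in (5) bounds the entropy by $6\eta(g>0)+9\eta(g<0)$. ∎

**Corollary 8.** On $\mathbb R^d$, let $\Gamma_H$ be the infimum of the $C$ such that every open set of $\mu$-measure at most $\frac12$ is $C$-good. Then $\Gamma_H/16\le C_H\le18\,\Gamma_H$ for every cost $H$.

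*Proof.* Lemma 6 gives the lower bound. For the upper bound, subtract a median from $g$ and apply Lemma 7 to $\{g>0\}$ and $\{g<0\}$. ∎

## 3. Proof of Theorem 1

We return to the line. By symmetry, all arguments are written for $x>m$. For $y,z>0$ define
$$\psi(z)=\frac{H^*(z)}z,\qquad\sigma_C(t,y)=\sup_{v\ge0}\Big(v-\frac{n(t)H(Cv)}y\Big).$$
Thus $\sigma_C(t,y)=C^{-1}\psi\big(y/(Cn(t))\big)$ if $n(t)>0$, and $\sigma_C(t,y)=\infty$ otherwise. As a function of $y$, $\sigma_C$ is non-negative, non-decreasing and left-continuous. For finite $v\ge0$ and $K\ge1$,

$$n(t)H(Cv)\ge y\,(v-\sigma_C(t,y)), \tag{7}$$

$$v\le\sigma_C(t,y)\ \Longrightarrow\ n(t)H(Cv)\le yv, \tag{8}$$

$$\sigma_{KC}(t,y)\le\sigma_{KC}(t,Ky)=\sigma_C(t,y)/K. \tag{9}$$

Properties (7) and (9) are immediate. For (8), suppose first that $v<\sigma_C(t,y)$. Then some $v_1>v$ satisfies $n(t)H(Cv_1)\le yv_1$, and convexity gives the claim. The case of equality follows by lower semicontinuity.

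Fix an admissible $(x,L)$ and put $\lambda=Lp(x)$. With $y=\lambda e^G$, the problem in (R) becomes

$$G(t)=\int_t^x\sigma_C(r,\lambda e^{G(r)})\,dr\quad(m\le t\le x),\qquad G(m)\le L. \tag{10}$$

A *supersolution* is a continuous $\bar G:[m,x]\to[0,L]$ such that $\bar G(t)\ge\int_t^x\sigma_C(r,\lambda e^{\bar G(r)})\,dr$ for all $t$.

**Lemma 9.** If a supersolution exists, then (10) has a solution. If (10) has no solution, then there is a non-increasing Lipschitz function $W$ on $[m,x]$ with $W(x)=0$, $W(m)>L$, and $|W'|\le\sigma_C(\cdot,\lambda e^W)$ almost everywhere.

*Proof.* Set $G_0=0$ and
$$G_k(t)=\int_t^x\min\{k,\sigma_C(r,\lambda e^{G_{k-1}(r)})\}\,dr.$$
These functions are Lipschitz, increase with $k$, and lie below every supersolution. If $G_k(m)\le L$ for all $k$, their limit solves (10), by left-continuity and monotone convergence. Otherwise take $W=G_k$ with $G_k(m)>L$. ∎

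**Lower bound.** Suppose that (1) holds with constant $C_0$, and put $C=32C_0$. Assume that (10) has no solution for some admissible $(x,L)$. Take $W$ from Lemma 9. Let $u=(L-2W)_+$ on $[m,x]$, extended by $0$ to the left and by $L$ to the right. By Lemma 6, (1) and (8),
$$\begin{aligned}\lambda(e^L-1)&\le16\operatorname{Ent}_\mu(e^u)\le\int H(C|u'|/2)e^ud\nu\\&=\int_{\{W<L/2\}}nH(C|W'|)\,e^{L-2W}dt\\&\le\lambda e^L\int_{\{W<L/2\}}e^{-W}|W'|\,dt=\lambda(e^L-e^{L/2}).\end{aligned}$$
This is impossible. Hence $R_H\le32C_H$.

**Upper bound.** Suppose that (R) holds with constant $C$. Let $(x,L)$ be admissible and let $G$ solve (10). Let $u$ be Lipschitz on $[m,x]$ with $u(m)=0$ and $u(x)=L$. By (7) and $G\ge0$, almost everywhere
$$nH(2C|u'|)\ge\lambda e^G(2u'+G')_+\ge\lambda e^{G/2}(2u'+G').$$
Multiply by $e^u$ and integrate:
$$\int_m^xH(2C|u'|)e^ud\nu\ge2\lambda\big[e^{u+G/2}\big]_m^x\ge2\lambda(e^L-e^{L/2})\ge p(x)L(e^L-1). \tag{11}$$

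We deduce that $(m,\infty)$ is $5C$-good. Let $u:\mathbb R\to[0,L]$ be locally Lipschitz and vanish on $(-\infty,m]$, with $0<a:=\mu(u=L)\le e^{-L}$. Let $x=\min\{u=L\}$, so that $x>m$ and $p(x)\ge a$. Put $L'=\log(1/p(x))\ge\log2$.

If $L\le L'$, then (11) gives what is needed.

If $L>L'$, then $L'e^{-L'}\ge\frac45Le^{-L}$. Indeed, $se^{-s}$ decreases on $[1,\infty)$, has maximum $1/e$, and is at least $\frac12\log2>\frac4{5e}$ on $[\log2,1]$. Apply (11) to the pair $(x,L')$ and the function $(u-L+L')_+$. This gives
$$\int H(2C|u'|)e^ud\nu\ge e^{L-L'}p(x)L'(e^{L'}-1)\ge\tfrac12e^LL'e^{-L'}\ge\tfrac25L\ge\tfrac25\,aLe^L.$$
Since $H(5Cv)\ge\frac52H(2Cv)$, the half-line is $5C$-good.

The same holds for $(-\infty,m)$. Lemma 7, applied to $g-g(m)$, now gives (1) with constant $90C$. ∎

## 4. Proof of Theorem 2

Conditions (A) and (B) read, respectively,
$$\int_{I_x}\sigma_C(t,Lp(x))\,dt\le\min(L,1),\qquad\int_{I_x}\sigma_C(t,\Lambda(x))\,dt\le1 .$$

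**(a)** Suppose that (A) holds with constant $C$. Since $e^{1/2}\le2$, (9) shows that the constant $\frac12\min(L,1)$ is a supersolution for $2C$. Hence $R_H\le2A_H$, and $C_H\le180A_H$.

Now let $H$ be $\theta$-doubling, and put $\varepsilon=1/(\theta-1)$. Replacing $v$ by $k^\varepsilon v$ in the defining suprema gives
$$\sigma_C(t,ky)\ge k^\varepsilon\sigma_C(t,y),\qquad\psi(kz)\ge k^\varepsilon\psi(z)\qquad(k\ge1). \tag{12}$$
If $G$ solves (10), it follows that
$$\int_m^x\sigma_C(t,\lambda)\,dt\le\int_m^xe^{-\varepsilon G}|G'|\,dt\le\min(L,\theta-1). \tag{13}$$
By (9), (R) with constant $C$ therefore implies (A) with constant $(\theta-1)C$. So $A_H\le(\theta-1)R_H\le32(\theta-1)C_H$.

**(b)** For superquadratic $H$ we have $\psi(z)\le z/4$, with equality for $z\le2$. Suppose that $\int_{I_x}\sigma_C(t,Lp(x))\,dt\le L$ for all admissible $(x,L)$. Dividing by $L$, letting $L\to0$ and using Fatou's lemma gives $M\le4C^2$. The hypothesis holds under either (A) or (R), so

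$$\text{each of (A) and (R) implies }M\le4C^2. \tag{14}$$

Clearly (A) also implies (B). Conversely, (B) gives (A) for $L\ge1$, by monotonicity. For $L\le1$, (A) follows from $M\le4C^2$ and $\psi(z)\le z/4$. ∎

## 5. Proof of Theorem 3

For $u>0$ let $J(u)=\{t>m:u\le p(t)<eu\}$.

**Lemma 10.** Assume $\nu\le\mu$ and $M\le D^2$, where $0<D<\infty$. For $u>0$ and $0\le\alpha\le1$,
$$\nu\{t>m:p(t)<u\}\le u,\qquad\int_{\{t>m:\,p(t)\ge u\}}\frac1n\le\frac{D^2}u,\qquad\int_{J(u)}\frac1D\Big(\frac u{Dn}\Big)^\alpha\le2 .$$

*Proof.* The first set is an increasing union of half-lines of $\mu$-measure less than $u$. The second bound follows from the definition of $M$. By these two bounds and Hölder's inequality,
$$\int_{J(u)}n^{-\alpha}\le\Big(\frac{D^2}u\Big)^{\frac{1+\alpha}2}(eu)^{\frac{1-\alpha}2}\le2D^{1+\alpha}u^{-\alpha}.\qquad∎$$

**(a)** Let $H=H_\Phi$, which is superquadratic and $\theta$-doubling. Since $H\ge\Phi$, we have $B_H\le B_\Phi$. The upper bound therefore follows from Theorem 2.

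Write $\psi^\Phi$ and $\sigma^\Phi$ for the functions associated with $\Phi$, and put $\varepsilon=1/(\theta-1)$. By (3), $\Phi(v)\ge\min(v^\theta,v^2)$ and $H\le\Phi+1$. Hence
$$\psi^\Phi(z)\le\sup\{v:\Phi(v)\le zv\}\le z^\varepsilon+z,\qquad\sigma^\Phi_D(t,y)\le\sigma_D(t,y)+\frac{n(t)}y. \tag{15}$$

Suppose that (R) holds for $H$ with constant $C$, and put $D=2C$. By (14), $M\le D^2$. Fix $x$ and write $\Lambda=\Lambda(x)$. Cover $(m,x]$ by $\{t:p(t)<\Lambda\}$ and the sets $J(e^k\Lambda)$, $k\ge0$.

On the part of $(m,x]$ where $p(t)<\Lambda$, the integral of $\sigma_D^\Phi(t,\Lambda)$ is at most $(\theta-1)+1$. This follows from the second bound in (15), from (13), and from Lemma 10. On $J(e^k\Lambda)$, the first bound in (15) and Lemma 10 bound the integral by $2(e^{-k\varepsilon}+e^{-k})$. Thus
$$\int_m^x\sigma^\Phi_{2C}(t,\Lambda)\,dt\le\theta+\frac4{1-e^{-\varepsilon}}\le\theta+4\Big(1+\frac1\varepsilon\Big)=5\theta. \tag{16}$$
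By (9), $B_\Phi\le10\theta R_H\le320\,\theta\,C_H$. Together with (14), this proves the lower bound.

The sufficiency of (BR) is the theorem of [BR]. For its necessity, it remains to show that $B_\Phi<\infty$ implies the second part of (BR). The number $(\Phi_r')^{-1}(z)$ is a subgradient of $\Phi^*$ at $z$, so it is at most $\Phi^*(2z)/z=2\psi^\Phi(2z)$. Take $C>B_\Phi$, $k=\max(1,4C)$ and $K=2Ck^{\theta-1}$. By (12) applied to $\Phi$,
$$\int_{I_x}2(\Phi_r')^{-1}\Big(\frac\Lambda{Kn}\Big)\le\frac4k\int_{I_x}\psi^\Phi\Big(\frac\Lambda{Cn}\Big)\le\frac{4C}k\le1 .$$

**(b)** Now let $\Phi(v)=v^q$, $\theta=q$ and $\varepsilon=1/(q-1)$. Note that $q^\varepsilon\le2$. We have $\psi^\Phi(z)=c_qz^\varepsilon$ with $c_q=(1-1/q)q^{-\varepsilon}\in[\frac14,1]$. Therefore
$$\sup_x\int_{I_x}\sigma_C^\Phi(t,\Lambda(x))\,dt=c_q\big(\beta_q^{1/q}/C\big)^{1+\varepsilon}.$$
So (16) gives $\beta_q^{1/q}\le40qR_H$. With (14) and Theorem 1, this proves the lower bound.

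For the upper bound, let $D>\max(\sqrt M,\beta_q^{1/q}/q)$ and $C=12D$. By Theorem 1 and Lemma 9, it suffices to find a supersolution for each admissible $(x,L)$. We use $\psi(z)\le\min(z/4,z^\varepsilon)$.

If $L\ge q-1$, the constant $q-1$ is a supersolution, because
$$\int_m^x\sigma_C(t,\lambda e^{q-1})\,dt\le e\Big(\frac q{12}\Big)^{1+\varepsilon}\le\frac{eq}6\le q-1 .$$

If $L<q-1$, put $j=\lfloor L\rfloor$ and $y=Le^Lp(x)$. By Lemma 10, the integral of $\sigma_C(t,y)\le y/(4C^2n(t))$ over $\{t>m:p(t)\ge e^jp(x)\}$ is at most $eL/576$. The rest of $(m,x]$ is covered by the $j$ sets $J(u)$ with $u=e^kp(x)$, $0\le k<j$. For each of them, $(y/u)^\varepsilon\le(Le^L)^\varepsilon\le2e$, so (9) and Lemma 10 give
$$\int_{J(u)}\sigma_C(t,y)\,dt\le\frac1{12}\int_{J(u)}\frac1D\Big(\frac y{Dn}\Big)^\varepsilon\le\frac e3 .$$
The total is at most $(e/3+e/576)L<L$. Hence the constant $L$ is a supersolution. ∎

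## 6. Two constructions

### Proof of Theorem 4

Let $h=H^{-1}$. This function is concave and increasing, and $h(s)\le\sqrt s$ with equality for $s\le1$. Define $s(t)$ for $t\ge0$ by
$$t=\int_{\log2}^{s(t)}\frac{dw}{h(w)}.$$
Let $\mu$ be the even probability measure with $p(t)=e^{-s(|t|)}$. Its density is $n=h(s)e^{-s}$. For $t\geq0$, the right derivative of $\log n$ is $h'_r(s)-h(s)$. This is non-increasing, and it is negative at $s=\log2$. Hence $\mu$ is log-concave.

For $x>0$ and $0\le t\le x$, write $s_0=s(x)$, $s=s(t)$, $h=h(s)$ and $r=s_0-s$. Note that $dr/dt=-h$.

*The inequality holds.* For $0<L\le s_0$ put
$$\bar G(t)=\int_0^r\min\Big(\frac13,\frac L2e^{-w/2}\Big)dw\le\min\Big(\frac r2,L\Big).$$
Then $\sigma_3(t,\lambda e^{\bar G})=\frac13\psi(z)$, where
$$z=\frac{Le^{\bar G-r}}{3h}\le\frac{Le^{-r/2}}{3h}.$$
Since $Le^{-r/2}\le(s+r)e^{-r/2}\le s+1\le3s$, we have $z\le H(h)/h$. By convexity, this implies $\psi(z)\le h$. Also $\psi(z)\le z/4$ and $h^2\ge\log2$. Therefore
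$$\sigma_3(t,\lambda e^{\bar G})\le h\min\Big(\frac13,\frac L2e^{-r/2}\Big)=-\bar G'(t).$$
So $\bar G$ is a supersolution. This gives $R_H\le3$ and $C_H\le270$.

*Condition (B) fails.* If $H(2v)\le KH(v)$ for all $v$, then $vH'_r(v)\le KH(v)$, and $H$ is $K$-doubling. Thus $H(2v)/H(v)$ is unbounded. This ratio is continuous and equals $4$ near $0$, so it is unbounded as $v\to\infty$.

Given $C>0$, put $N=5C$. Choose $v$ with $H(2v)\ge4Ce^NH(v)$ and $H(2v)>N+\log2$, and choose $x$ with $s_0=H(2v)$. On $\{t:0\le r\le N\}$ we have $h\le2v$, so this interval has length at least $N/(2v)$. On it,
$$z:=\frac{\Lambda(x)}{Cn(t)}=\frac{s_0e^{-r}}{Ch}\ge\frac{2H(v)}v,\qquad\text{so}\qquad\psi(z)\ge v-\frac{H(v)}z\ge\frac v2 .$$
Hence $\int_0^x\sigma_C(t,\Lambda(x))\,dt\ge N/(4C)>1$. As $C$ was arbitrary, $B_H=\infty$. ∎

### Proof of Theorem 5

Let $H(v)=v^2(1+\log_+v)$. This is a superquadratic doubling cost, and for every $q>2$ it is bounded by a multiple of $H_q$. It therefore suffices to construct $\mu$ with $C_H<\infty$ for which (LO) fails. Since $H(v)/v^2\to\infty$, for every $\tau>0$ there is $K_\tau$ such that
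$$\psi(z)\le\tau z+K_\tau\qquad(z>0). \tag{17}$$

Let $\gamma$ be the standard Gaussian measure, with density $n_0$ and tail $p_0(x)=\gamma([x,\infty))$. For $k\ge1$, let $b_k$ be a smooth probability density supported in $E_k=[k,k+\delta_k]$, where $0<\delta_k<1$. Define
$$\frac1{\rho(t)}=\frac1{n_0(t)}+\sum_{k\ge1}\frac{b_k(|t|)}{p_0(k)} .$$
Choose each $\delta_k$ so small that
$$\gamma(E_k)\le2^{-k-1}p_0(k+1),\qquad\int_{E_k}\psi(1/\rho)\le2^{-k-1}. \tag{18}$$
The second requirement can be met by (17), because $\int_{E_k}1/\rho$ stays bounded as $\delta_k\to0$.

The first requirement gives $\frac12p_0(x)\le\int_x^\infty\rho\le p_0(x)$ for $x\ge0$. Let $\mu$ have the smooth, even, positive density $n=\rho/\int\rho$. Then
$$\rho\le n\le2\rho,\qquad \tfrac12p_0(x)\le p(x)\le2p_0(x)\quad(x>0).$$

*The modified inequality holds.* As $x\to\infty$, we have $p_0(x)\sim n_0(x)/x$ and $\int_0^x1/n_0\sim1/(xn_0(x))$. Hence
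$$K_0:=\sup_{x>0}\Lambda(x)\int_0^x\frac1{n_0}<\infty.$$
Next,
$$p(x)\int_0^x\frac1n\le\frac{K_0}{\log2}+2p_0(x)\sum_{1\le k\le x}\frac1{p_0(k)}.$$
The right side is bounded because $p_0(k+1)\le e^{-1}p_0(k)$. So $M<\infty$.

Let $C=\max(1,\sqrt{K_0})$. Off the sets $E_k$, use $\psi(z)\le z/4$ and $n\ge n_0$. On them, use $\Lambda\le1$ and (18). This gives
$$\int_0^x\sigma_C(t,\Lambda(x))\,dt\le\frac{K_0}{4C^2}+\sum_{k\ge1}2^{-k-1}<1 .$$
Thus $B_H<\infty$, and $C_H<\infty$ by Theorem 2.

*Inequality (LO) fails.* Let $f_k(t)=\int_{-\infty}^tb_k$. Since $\rho b_k\le p_0(k)$,
$$\int f_k'^2d\mu\le2p_0(k),\qquad\int f_k^2d\mu\ge p(k+\delta_k)\ge\tfrac14p_0(k).$$
The function $f_k$ is supported in $[k,\infty)$, so Hölder's inequality gives
$$\Big(\int f_k^ad\mu\Big)^{2/a}\le p(k)^{2/a-1}\int f_k^2d\mu.$$
Inequality (LO) would therefore imply
$$1-p(k)^{2/a-1}\le8K(2-a)^{2(1-1/r)}.$$
Letting $k\to\infty$ and then $a\to2$ gives a contradiction for every $r>1$. ∎
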